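# Reading a Bennequin surface off a generic Seifert surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Kawamuro proved that a closed braid with large fractional Dehn twist coefficient bounds a minimum genus Bennequin surface after at most one positive stabilization. We give a short proof that needs no tiling, no removal of centres or closed leaves, and no index formula. The same argument proves their theorem on planar open books, without their hypothesis on non-separating spheres.

## 1. Results

A *Seifert surface* is compact, oriented and embedded, and has no closed components. It may be disconnected, and its genus $g$ is the sum of the genera of its components. For a Seifert surface $F$ of a closed braid $K$, put
$$\delta(F)=\tfrac12\bigl(-\chi(F)-sl(K,[F])\bigr).$$
The *defect* $\delta(\mathcal T,\alpha)$ of the transverse link $\mathcal T$ represented by $K$ is the minimum of $\delta(F)$ over Seifert surfaces in the homology class $\alpha$. In $S^3$ the class is unique and we write $\delta(\mathcal T)$.

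A *Bennequin surface* consists of positively oriented meridian discs of the binding, joined by half-twisted bands whose cores lie in distinct pages. The braid $K$ is *$\alpha$-strongly quasipositive* if it bounds a Bennequin surface in the class $\alpha$ with only positive bands. We write $c$ for the fractional Dehn twist coefficient.

**Theorem 1.** *Let $K$ be a closed braid in the disc open book of $S^3$, and let $F$ be a Seifert surface of $K$ with $c(K)>1+\delta(F)/2$. Then $K$, or $K$ with one positive stabilization, bounds a Bennequin surface $F'$ with $\chi(F')\ge\chi(F)$ and $g(F')\le g(F)$.*

*If $c(K)>1+\delta(F)$, no stabilization is needed. If $\delta(F)=0$, then $K$ itself is strongly quasipositive.*

Taking $F$ of maximal Euler characteristic gives the main theorem of Ito and Kawamuro [IK, Theorem 1.12]. Namely, if $c(K)>1+\delta(\mathcal T)/2$, then $\mathcal T$ bounds a minimum genus Bennequin surface, with exactly $\delta(\mathcal T)$ negative bands.

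**Theorem 2.** *Let $K$ be a closed braid in an open book $(S,\phi)$ of $M$ with planar pages. Let $F$ be a Seifert surface of $K$ that meets only one binding component $C$, and suppose that $c(\phi,K,C)>1$. Then $\delta(F)\ge0$. If $\delta(F)=0$, then $K$ is $[F]$-strongly quasipositive.*

*If moreover $F$ has maximal Euler characteristic in its class $\alpha$, then $\delta(\mathcal T,\alpha)=0$ if and only if $K$ is $\alpha$-strongly quasipositive.*

The last statement is [IK, Theorem 1.11], which also assumes that $M$ contains no non-separating sphere.

### Previous work

Bennequin [Be] and Birman–Menasco [BM] treated 3-braids, with no hypothesis on $c$. Iida and Suzuki [IS] recently showed that every Bennequin-sharp link in $S^3$ is strongly quasipositive as a smooth link type. Their isotopy need not preserve the braid or its transverse type, so their result does not imply the theorems above.

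The only earlier proofs I know are those in [IK]. They rely on:

- the existence of centre-free open book foliations, and their decomposition into regions [IK14];
- index formulas for $\chi$ and $sl$ [IK14];
- the existence of essential foliations, and an estimate of $c$ for them [IK17];
- the removal of closed leaves [BF], and stabilization along a tile;
- a six-case analysis of closed leaves, for planar pages.

### What is new

As in [IK], the aim is the inequality $m(c-1)\le\delta$, where $m$ counts the negative intersections of $F$ with the axis. We reach it without citing any of the results just listed.

We read a band word $w$ from a *generic* surface, leaving its centres and closed leaves in place. This is the extended boundary word that Birman and Hirsch [BH] defined for tiled surfaces. The new step is Lemma 3: the Bennequin surface of $w$ is homeomorphic to a subsurface of $F$, and we know its number of boundary circles. This one count replaces both the normalization of the foliation and the index formulas. The stabilization then amounts to deleting one letter of $w$. For planar pages, a linking number replaces the case analysis, and the hypothesis on spheres disappears.

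Lemma 1 is the usual innermost-disc argument. Lemma 4 is a version of the estimate in [IK17] and uses their idea of following how arcs turn at saddles. Both are proved here in full.

## 2. Conventions

**Band words.** Place $N$ points near the boundary of a disc. A band generator is the counterclockwise half twist about a chord joining two of them. A word $w$ in these generators defines a Bennequin surface $F_w$, with $N$ discs and one band per letter. If $w$ has exponent sum $e(w)$ and has $\nu(w)$ negative letters, then
$$-\chi(F_w)=e(w)-N+2\nu(w).\tag{1}$$
By Bennequin's formula $sl=e-N$, this says that $\delta(F_w)=\nu(w)$. Positive stabilization preserves the transverse type. Bennequin's inequality $\delta\ge0$ in $S^3$ is used only to see that the hypothesis of Theorem 1 implies $c>1$. These facts are in [Be].

**The twist coefficient.** We use the standard description of $c$ as a translation number ([Ma]; see also [IK17, §4]). Choose a flow that carries pages to pages, preserves $K$, and is a rotation near the binding. Let $f$ be its return map on $\Sigma$, a page punctured along $K$. For a 1-braid in the disc we have $c=0$, so we may assume that $\Sigma$ is hyperbolic, with geodesic boundary.

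The universal cover of $\Sigma$ compactifies to a closed disc. Fix a lift $\tilde C$ of $C$. The complement of its closure in the boundary circle is an open interval $L$. Standing on $\tilde C$ and facing inward, identify $L$ with $\mathbb R$, increasing to the right, so that the deck transformations preserving $\tilde C$ are the integer translations. The lift $\tilde f$ fixing $\tilde C$ pointwise acts on $L$ as an increasing homeomorphism commuting with these translations, and
$$c=\lim_{k\to\infty}\tilde f^{\,k}(x)/k\qquad(x\in L).$$
With these signs, the positive full twist has $c=1$.

## 3. Proof of Theorem 1

Let $K$ have $n$ strands and axis $C$, and let $t\in\mathbb R/\mathbb Z$ be the page coordinate.

Consider the Seifert surfaces of $K$ transverse to $C$ with Euler characteristic at least $\chi(F)$ and genus at most $g(F)$. Replace $F$ by one of them that meets $C$ in the fewest points. This does not increase $\delta=\delta(F)$. Perturb $F$ so that it consists of meridian discs near $C$, and so that elsewhere $t|_F$ is Morse, with distinct non-zero critical values.

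A *slice* is the intersection of $F$ with a page. Orient the slices so that, in the oriented surface $F$, the function $t$ increases to their right. Then the arcs of a regular slice start on $K$ or at negative points of $F\cap C$, and end at positive points. Let $m$ be the number of negative points, so that there are $n+m$ arcs and $n+m$ positive points. The $m$ arcs starting at negative points are the *b-arcs*. A slice may also contain circles.

**Lemma 1.** *No b-arc is homotopic, rel endpoints, into $C$ in its punctured page.*

*Proof.* Such an arc cuts off a puncture-free disc $E$ from the page. Choose $E$ innermost, so that its interior meets $F$ only in circles. Compress $F$ along these circles, innermost first, and discard any closed component that appears.

Each compression adds $2$ to $\chi$ and creates at most one closed component, which has $\chi\le 2$. So $\chi$ does not decrease, and $g$ does not increase. If the arc is discarded, then $|F\cap C|$ has dropped. Otherwise, pushing $F$ across $E$ removes two points of $F\cap C$. Both outcomes contradict the choice of $F$. ∎

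### The band word

Call a saddle *positive* if the orientations of $F$ and the page agree there, and *negative* otherwise. Near a saddle, $F$ is a graph over the page. So, as $t$ increases, the slice moves in the page to its right near a positive saddle, and to its left near a negative one.

The four branches at a saddle are alternately incoming and outgoing. Hence the component of a singular slice containing the critical point is one of the following.

- **A point or a figure eight.** The arcs are not involved.
- **A lasso**, that is, a loop with two tails. The loop bounds a disc $\Delta$ in the page. The tails are adjacent at the saddle and one of them ends on $C$, so both lie outside $\Delta$. Every other arc also ends on $C$, so $\Delta$ contains no arc, and therefore no point of $K$. One arc jumps across $\Delta$, and this changes the system of arcs only by an isotopy.
- **A cross**, with four tails. Its two outgoing branches form an embedded arc joining two positive points. We call this arc its *chord*.

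Let $K^+$ be the union of $K$ and the boundaries of small meridian discs at the $m$ negative points, oriented by increasing $t$. It is $K$ with $m$ trivial strands added, so it has the same exponent sum as $K$.

**Lemma 2.** *$K^+$ is the closure of the band word $w$ that lists the chords in order of $t$, each with the sign of its saddle.*

*Proof.* Truncate the arcs by removing small meridian discs at all points of $F\cap C$. At a regular time $t$, the arcs run from the set $P_t$ where $K^+$ meets the page to a fixed set $Q$ of $n+m$ points near $C$. Moving along them defines a path $\rho_t$ from $P_t$ to $Q$ in the configuration space of the page. For regular times $s<t$ put
$$\beta(s,t)=\rho_s^{-1}\cdot P|_{[s,t]}\cdot\rho_t\in B_{n+m}.$$
Then $\beta(s,t)\beta(t,u)=\beta(s,u)$. The closure of $\beta(0,1)$ is $K^+$, since $\rho_1=\rho_0$.

If there is no cross between $s$ and $t$, the isotopy of the arcs is a null-homotopy of $\beta(s,t)$.

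Now let $s$ and $t$ lie just before and just after a positive cross. Choose an oriented complex coordinate on a disc neighbourhood of the cross, with the incoming branches starting at $\pm1$ and the outgoing branches ending at $\pm i$. The slice moves to its right, so the two arcs are
$$1\to-i,\quad -1\to i\quad\text{at time }s;\qquad\qquad 1\to i,\quad -1\to-i\quad\text{at time }t.$$
Thus in $\beta(s,t)$ two points travel along $-i\to1\to i$ and $i\to-1\to-i$. The other points go out and back outside this disc. This is the counterclockwise half twist about the chord. A negative cross is the mirror image. ∎

### Two inequalities

**Lemma 3.** *We have $g(F_w)\le g(F)$ and $\chi(F_w)\ge\chi(F)-m$. Consequently $\nu(w)\le\delta+m$.*

*Proof.* Let $R\subset F$ be the union of the meridian discs at the positive points and thin bands along the chords. Both $R$ and $F_w$ are oriented disc-and-band surfaces with the same graph. In both, the bands are ordered around each disc by $t$. Hence $R\cong F_w$.

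Compare the terms of
$$\chi=2\,\#\{\text{components}\}-2g-\#\{\text{boundary circles}\}$$
for $R$ and for $F$.

- Every component of $F$ has boundary, so it contains an arc of a slice and hence a positive point. Thus $R$ has at least as many components as $F$.
- We have $g(R)\le g(F)$, because $R\subset F$.
- By Lemma 2, $R$ has exactly $m$ more boundary circles than $F$.

Therefore $\chi(R)\ge\chi(F)-m$. Since $e(w)-n=sl(K)$, equation (1) turns this into
$$sl(K)-m+2\nu(w)\le-\chi(F)+m,$$
which says that $\nu(w)\le\delta+m$. ∎

Use the flow of §2 to identify the punctured pages with $\Sigma$ for $0\le t\le1$. The slice at time $1$ is then the image under $f^{-1}$ of the slice at time $0$. Let $r$ be the number of negative saddles at which the isotopy class of the system of b-arcs changes.

**Lemma 4.** *$mc\le r$.*

*Proof.* We may assume $m\ge1$. Number the lifts of the negative points on $\tilde C$ from left to right as $v_j$, $j\in\mathbb Z$. By Lemma 1, the lifted b-arc starting at $v_j$ ends at a point $x_j(t)\in L$. The lifted arcs are disjoint, so
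$$x_j(t)<x_{j+1}(t),\qquad x_{j+m}(t)=x_j(t)+1.$$

At a saddle the slice is surgered along a band. The band is attached at both ends to the right side of the slice if the saddle is positive, and to the left side if it is negative. Push a copy of the old slice slightly to that side, fixing its endpoints, and do the surgery on the copy. This draws the new b-arcs disjoint from the old ones except at endpoints, and leaving each negative point on that side.

So the new lifted arc from $v_j$ is trapped between the old lifts $j$ and $j+1$ at a positive saddle, and between the old lifts $j-1$ and $j$ at a negative one. Hence, for all $j$,
$$x_j^{\rm new}\ge x_j^{\rm old}\quad\text{(positive saddle)},\qquad x_j^{\rm new}\ge x_{j-1}^{\rm old}\quad\text{(negative saddle)}.$$

Write $x_j=x_j(0)$. Going once around gives $\tilde f^{-1}(x_j)=x_j(1)\ge x_{j-r}$. Equivalently, $\tilde f(x_j)\le x_{j+r}$ for all $j$. Thus $\tilde f^{\,mk}(x_0)\le x_{mkr}=x_0+kr$ for all $k\ge1$, and so $c\le r/m$. ∎

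### Conclusion

Only crosses change the isotopy class of the arcs, so $r\le\nu(w)$. Lemmas 3 and 4 give
$$m(c-1)\le\delta .$$
Hence $m\le1$ when $c>1+\delta/2$, and $m=0$ when $c>1+\delta$.

**If $m=0$**, then $K^+=K$, and $F'=F_w$ has the required properties by Lemma 3. When $\delta=0$ we are in this case and $\nu(w)=0$, so $K$ is strongly quasipositive.

**If $m=1$**, then $r\ge c>0$, so some negative cross involves the b-arc. Its two incoming branches form an arc $\gamma$ in a page, joining the added trivial strand to $K$. Insert into $K^+$, at this page, a positive half twist about $\gamma$.

The result is a positive stabilization of $K$. Indeed, all embedded arcs from a given boundary point of a punctured disc to a puncture are related by diffeomorphisms. So in suitable coordinates the new braid is $\beta\sigma_n$, where $\beta\in B_n$ has closure $K$.

The inserted twist takes place in the disc neighbourhood of the cross, whose two-strand braid group is infinite cyclic. It therefore cancels the negative half twist found there in Lemma 2. So the stabilized braid is the closure of the word $w'$ obtained by deleting that letter from $w$. The surface $F'=F_{w'}$ is $F_w$ with one band removed. By Lemma 3,
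$$\chi(F')=\chi(F_w)+1\ge\chi(F),\qquad g(F')\le g(F_w)\le g(F).$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### Filling the holes

Let $V$ be $M$ with thin neighbourhoods of the binding components other than $C$ removed, so that $F\subset V$. Fill the holes of $S$ to get a disc bounded by $C$, and extend $\phi$ by the identity. The resulting open book is the disc open book of $S^3$. This identifies $V$, preserving pages, with the exterior in $S^3$ of a closed braid $J$ that has one strand for each hole. We need two facts.

**(a)** *All Seifert surfaces of $K$ in $V$ represent the same class in $H_2(M,K)$.*

Since $S$ is planar, the binding components other than $C$ generate $H_1(S)$, and hence $H_1(M)$. The difference of two such surfaces is a 2-cycle disjoint from these generators. It is zero in $H_2(M)\cong\operatorname{Hom}(H_1(M),\mathbb Z)$.

**(b)** *For such a surface, $\delta$ is the same in $M$ and in $S^3$.*

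Take both contact structures in Thurston–Winkelnkemper form [TW]: the same standard model near $C$, and close to the tangent planes of the pages on the rest of $V$. They are then homotopic over $V$ through plane fields transverse to $K$. The self-linking number is defined by a non-vanishing section over the surface, so this homotopy does not change it.

Now repeat §3, minimizing $|F\cap C|$ among surfaces in $V$ and taking $\Sigma$ to be $S$ punctured along $K$. The proofs of Lemmas 1 and 4 are unchanged, with $c=c(\phi,K,C)$. We apply Lemmas 2 and 3 in $S^3$.

There is one new phenomenon: the disc $\Delta$ of a lasso may contain holes. Call such a lasso *essential*. Let $\ell_+$ and $\ell_-$ be the numbers of essential lassos with positive and negative saddle. The other lassos still change the arcs by an isotopy in $\Sigma$, so
$$r\le\nu(w)+\ell_-.\tag{2}$$

**Lemma 5.** *For each sign, $\nu(w)+\ell_\pm\le\delta+m$.*

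*Proof.* Cut $F$ along the loops of the essential lassos of the chosen sign. These loops are disjoint from each other and from $R$. We claim that every piece contains a positive point.

Suppose a piece $U$ does not. Then $U$ contains no component of $K$, since an arc of a regular slice joins that component to a positive point. Nor does $U$ lie on the tail side of a loop, since the outgoing tail ends at a positive point. As $F$ has no closed components, $\partial U$ is a non-empty union of loops.

Near the saddle of each of these loops, $U$ projects to the quadrant of the page occupied by $\Delta$. So the loop, oriented as part of $\partial U$, is $\pm\partial\Delta$, where $\pm$ is the chosen sign. Each $\Delta$ meets $J$ at least once, and always positively. Thus $\operatorname{lk}(\partial U,J)\ne0$. This is impossible because $U$ is disjoint from $J$, and the claim follows.

Cap the $2\ell_\pm$ new boundary circles with abstract discs. The resulting surface has the same boundary as $F$ and has Euler characteristic $\chi(F)+2\ell_\pm$. It contains $R$, which meets all its components. The count in Lemma 3 now gives $\chi(R)\ge\chi(F)+2\ell_\pm-m$. By (1), this is the stated inequality. ∎

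### Conclusion

Lemma 4, inequality (2) and Lemma 5 give
$$\delta\ge m(c-1)\ge0.$$
The minimization did not increase $\delta$, so the original surface also has $\delta(F)\ge0$.

Suppose $\delta(F)=0$. Then $\delta=m=0$, and Lemma 5 gives $\nu(w)=\ell_+=\ell_-=0$. With no essential lassos, every path and homotopy in the proof of Lemma 2 avoids the holes. Hence $K$ is braid isotopic *in $V$* to the closure of the product of the positive half twists about the chords. It therefore bounds a Bennequin surface in $V$ with only positive bands. By (a), this surface lies in the class $[F]$.

Finally, let $F$ have maximal Euler characteristic in $\alpha$, so that $\delta(\mathcal T,\alpha)=\delta(F)\ge0$. One implication has just been proved. For the other, let $F'$ be a Bennequin surface of $K$ in the class $\alpha$ with only positive bands. It meets the binding only positively. Like $F$, it has intersection number zero with each binding component other than $C$. So it misses those components, and we may take it to lie in $V$. Then $\delta(F')=0$ by (b) and (1), and hence $\delta(\mathcal T,\alpha)=0$. ∎

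**Remark.** Both theorems also hold if Seifert surfaces are required to be connected. In Theorem 1, join the components of $F'$ by inserting pairs $\sigma_j\sigma_j^{-1}$, which changes neither the braid nor the genus. When $\delta(F)=0$, in either theorem, the positive Bennequin surface has the same Euler characteristic as $F$ and no larger genus. It is therefore connected whenever $F$ is.
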